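# A short Hilbert-space proof of the large intersections theorem for abelian group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Khintchine-type double and triple recurrence theorems of Ackelsberg, Bergelson and Best for ergodic actions of countable abelian groups. It uses no cocycles, extensions, nilpotent homogeneous spaces or convergence theorems for multiple ergodic averages. We expand a function in "quadratic eigenspaces" and show that every term in the resulting expansion of the four-point correlation is nonnegative. The argument also applies to four-point matrix patterns in $\mathbb Z^d$ under a spectral condition.

## 1. Introduction

Let $G$ be a countable abelian group. A subset of $G$ is *syndetic* if finitely many of its translates cover $G$. A tuple $(\varphi_0,\dots,\varphi_k)$ of endomorphisms of $G$ is *admissible* if $(\varphi_i-\varphi_j)(G)$ has finite index for all $i\ne j$. It has *large intersections* if, for every ergodic probability-preserving system $(X,\mathcal B,\mu,(T_g)_{g\in G})$, every $A\in\mathcal B$ and every $\varepsilon>0$, the set
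$$R=\Big\{g\in G:\ \mu\Big(\bigcap_{i=0}^kT_{\varphi_ig}^{-1}A\Big)>\mu(A)^{k+1}-\varepsilon\Big\}$$
is syndetic. We identify an integer $r$ with the endomorphism $g\mapsto rg$.

**Theorem 1** (Ackelsberg–Bergelson–Best [3, Theorems 1.10 and 1.11]).

(a) *Every admissible triple $(0,\varphi,\psi)$ has large intersections.*

(b) *Every admissible quadruple $(0,r,s,r+s)$ with $r,s\in\mathbb Z$ has large intersections.*

### Previous work

For $G=\mathbb Z$ the theorem is due to Bergelson, Host and Kra [5] for progressions, and to Frantzikinakis [9] in general. Bergelson, Tao and Ziegler [6] treated scalar patterns in $\mathbb F_p^\infty$. Part (a) already has a short proof in [3]. Its hypotheses were later weakened in [4] and [1], and we do not reprove those refinements.

The difficulty lies in (b). I know of two proofs in this generality.

- The proof in [3, §§4–7 and 9] builds compact extensions of the Kronecker factor and passes to a normal extension. It then reduces to abelian cocycles satisfying a Conze–Lesigne equation, computes a Mackey group, and derives a limit formula.
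- Shalom's independent proof [13] starts from the structure theory of the Conze–Lesigne factor. It extends the system to an action of a larger group for which that factor is a homogeneous space of a two-step nilpotent group, and derives a limit formula there.

For the general structure theory of Conze–Lesigne systems, see [12].

### What is new

We prove Theorem 1 in full, replacing this machinery by two short arguments.

1. An inverse theorem (Proposition 6) is proved by packing balls against an invariant measure on the punctured unit ball of $L^2(\mu)$.
2. An application of Bessel's inequality (Proposition 7) replaces the Mackey group computation and the limit formula.

Only textbook measure theory and harmonic and functional analysis are assumed. A few more lines give the following result, which I have not found in the literature.

**Theorem 2.** *Let $G=\mathbb Z^d$, and let $M_1,M_2$ be integer matrices with $M_1$, $M_2$ and $M_1\pm M_2$ nonsingular. If no two complex eigenvalues of $M_2M_1^{-1}$ sum to zero, then $(0,M_1,M_2,M_1+M_2)$ has large intersections.*

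The spectral condition was discovered by Berger, Sah, Sawhney and Tidor [7], who proved the finitary analogue over $\mathbb F_p^n$. For rings of integers, Theorem 2 gives the case $p(n)=n$ of the sufficiency direction of a conjecture of Ackelsberg and Bergelson [2, §1.1].

### Borrowed ideas

Lemma 3 is the usual van der Corput estimate (cf. [10], [13, §2]). Weighting by Bohr sets comes from [9, 6]. Our quadratic eigenspaces are modelled on Host and Kra's characterization of quasi-affine cocycles [11] (see also [3, §7]), where relations like (5) below appear. They also resemble Szegedy's rank-one modules [14]. The final positivity is a Fourier form of the inequality in [5]. Working in the weak topology on the unit ball is in the spirit of the Jacobs–de Leeuw–Glicksberg decomposition [8].

## 2. Setup

Fix an ergodic system, a set $A$ with $\mu(A)>0$, and an admissible tuple $(\varphi_0,\dots,\varphi_k)$ with $k\in\{2,3\}$. Replacing $\mathcal B$ by the $\sigma$-algebra generated by the translates of $A$, we may assume that $L^2=L^2(\mu)$ is separable. Write $T_gu=u\circ T_g$, and $\|\cdot\|$ for the $L^2$ norm. Integrals are with respect to $\mu$ unless otherwise indicated.

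**Eigenfunctions.** The dual group $\widehat G$ is compact and metrizable. We write it additively, so that $(\lambda+\chi)(g)=\lambda(g)\chi(g)$, and we put $\varphi^*\chi=\chi\circ\varphi$.

Let $\mathcal E$ be the multiplicative group of eigenfunctions of modulus one. Each $e\in\mathcal E$ has an eigenvalue $\lambda(e)\in\widehat G$, with $T_ge=\lambda(e)(g)\,e$. By ergodicity, $\lambda(e)$ determines $e$ up to a constant factor. Choose one $e_\lambda\in\mathcal E$ for each eigenvalue $\lambda$; these functions are orthonormal. For $w\in L^1$ put
$$\|w\|_*=\sup_{e\in\mathcal E}\Big|\int ew\Big|.$$

**Means.** A *mean* is a positive linear functional $m$ on $\ell^\infty(G)$ with $m(1)=1$. We write $m_g\,c(g)$ for $m(c)$, and $m(S)$ for $m(1_S)$. For $c\ge0$, let $\overline{\mathbb E}c$ be the supremum of $m(c)$ over all translation-invariant means.

The following standard facts hold for every invariant mean $m$.

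**(S1) Mean ergodic theorem.** For a unitary representation $U$ of $G$, we have $m_g\langle U_gu,v\rangle=\langle Pu,v\rangle$, where $P$ projects onto the invariant vectors. In particular, positive definite functions have nonnegative mean.

**(S2) Wiener's lemma.** For $u,v\in L^2$,
$$m_g|\langle T_gu,v\rangle|^2=\sum_\lambda|\langle u,e_\lambda\rangle|^2|\langle v,e_\lambda\rangle|^2\le\|u\|_*^2\|v\|^2.$$

**(S3) Van der Corput's inequality.** If $(u_g)$ is bounded in $L^2$ and $\|v\|\le1$, then
$$|m_g\langle u_g,v\rangle|^2\le m_h|m_g\langle u_{g+h},u_g\rangle|.$$
Indeed, if $u$ is the weak mean of $(u_g)$, then $m_g\langle u_{g+h},u_g\rangle-\|u\|^2=m_g\langle u_{g+h}-u,u_g-u\rangle$ is positive definite in $h$.

**(S4) Finite index.** If $\varphi(G)$ has index $n<\infty$ and $c\ge0$, then $m(c\circ\varphi)\le n\,\overline{\mathbb E}c$. Indeed, for coset representatives $t_1=0,t_2,\dots,t_n$, the functional $c\mapsto\frac1n\sum_im_g\,c(t_i+\varphi g)$ is an invariant mean.

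**The Bohr topology.** We give $G$ the coarsest topology in which all its characters are continuous. Throughout, "$g\to0$" refers to this topology, and "for small $g$" means "for all $g$ in some neighbourhood of $0$". The topology is Hausdorff, all endomorphisms are continuous, and every neighbourhood of $0$ is syndetic.

**Reduction to an inequality.** Suppose that $R$ is not syndetic. Then its complement contains a translate of every finite set, and hence a Følner sequence. So there is an invariant mean $\mathbb E$ with $\mathbb E(R)=0$. Fix it.

For each neighbourhood $U$ of $0$, choose a continuous function $\eta_U\ge0$ of finitely many characters that vanishes outside $U$ and has $\mathbb E\eta_U=1$. Let $\mathbb M$ be a weak-$*$ cluster point of the means $c\mapsto\mathbb E(\eta_Uc)$ as $U$ shrinks. Then $\mathbb M(R)=0$, and:

**(M1)** If $c(g)\to\ell$ as $g\to0$, then $\mathbb Mc=\ell$.

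**(M2)** If $\mathbb E(\chi c)=0$ for every $\chi\in\widehat G$, then $\mathbb Mc=0$.

The second property holds because each $\eta_U$ is a uniform limit of linear combinations of characters. For bounded functions $f_i$ define
$$\Lambda(f_0,\dots,f_k)=\mathbb M_g\int\prod_{i=0}^kT_{\varphi_ig}f_i .$$
This form is multilinear, and it is $L^2$-continuous in each argument when the others are fixed. Since $\mathbb M(R)=0$, we have $\Lambda(1_A,\dots,1_A)\le\mu(A)^{k+1}-\varepsilon$. To obtain a contradiction it therefore suffices to prove
$$\Lambda(1_A,\dots,1_A)\ge\mu(A)^{k+1}.\tag{1}$$

## 3. Functions that do not contribute

Call $u\in L^2$ *uniform* if $\overline{\mathbb E}_g\|T_gu\cdot\bar v\|_*=0$ for every $v\in L^2$.

**Lemma 3.** *Let $f_0,\dots,f_k$ be bounded. Then $\Lambda(f_0,\dots,f_k)=0$ if $k=2$ and some $\|f_j\|_*=0$, or if $k=3$ and some $f_j$ is uniform.*

*Proof.* We may assume that $j=0$ and that $|f_i|\le1$ for all $i$. Let $C$ bound the indices of the subgroups $(\varphi_i-\varphi_{i'})(G)$, $i\neq i'$. Put $\Delta_hf=T_hf\cdot\bar f$, and for $\chi\in\widehat G$ put
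$$I=\mathbb E_g\,\chi(g)\int\prod_{i=0}^kT_{\varphi_ig}f_i.$$
By (M2) it suffices to show that
$$|I|^2\le C^2\|f_0\|_*\quad(k=2),\qquad |I|^2\le C^2\,\overline{\mathbb E}_h\|\Delta_hf_0\|_*^{1/2}\quad(k=3).\tag{2}$$
Let $\alpha_i=\varphi_i-\varphi_k$. Applying (S3) with $u_g=\chi(g)\prod_{i<k}T_{\alpha_ig}f_i$ and $v=\bar f_k$ gives
$$|I|^2\le\mathbb E_h\Big|\mathbb E_g\int\prod_{i<k}T_{\alpha_ig}\Delta_{\alpha_ih}f_i\Big|.\tag{3}$$

Let $k=2$. By (S1), the modulus on the right of (3) is at most $\|P\Delta_{\alpha_0h}f_0\|$, where $P$ projects onto the $(\alpha_0-\alpha_1)(G)$-invariant functions. On the range of $P$, the group $G$ acts through a quotient of order at most $C$. So this range has an orthonormal basis $e_1,\dots,e_n\in\mathcal E$ with $n\le C$. By (S4) and (S2),
$$|I|^2\le C\sum_{l=1}^n\overline{\mathbb E}_h|\langle T_hf_0,e_lf_0\rangle|\le C^2\|f_0\|_*.$$

Let $k=3$. The bound just proved, applied to $(\alpha_0,\alpha_1,\alpha_2)$, shows that the modulus on the right of (3) is at most $C\|\Delta_{\alpha_0h}f_0\|_*^{1/2}$. Now (S4) gives (2). ∎

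## 4. Quadratic eigenspaces

We will use the following consequence of Bessel's inequality three times.

**Lemma 4** (Rigidity). *Let $(w_g)_{g\in G}$ be bounded in $L^2$. For $e\in\mathcal E$ and $\chi\in\widehat G$ put*
$$J(e,\chi)=\mathbb E_g\,\chi(g)\int ew_g.$$
*Suppose a net $(e_\iota,\chi_\iota)$ satisfies $\lambda(e_\iota)\to0$, $\chi_\iota\to0$ and $J(e_\iota,\chi_\iota)\to J(1,0)\ne0$. Then eventually $\lambda(e_\iota)=\chi_\iota=0$, and the constants $e_\iota$ tend to $1$.*

*In particular, this applies to $(e_\iota)$ whenever $\lambda(e_\iota)\to0$ and $\int e_\iota w\to\int w\ne0$ for some $w\in L^2$.*

*Proof.* The functions $(g,x)\mapsto\chi(g)e_\lambda(x)$ are orthonormal for the semi-inner product given by $\mathbb E_g\int$. By Bessel's inequality, only finitely many pairs $(\lambda,\chi)$ have $|J(e_\lambda,\chi)|>|J(1,0)|/2$. So $(\lambda(e_\iota),\chi_\iota)$ eventually lies in a finite set. Since it tends to $(0,0)$, it eventually equals $(0,0)$. Then $e_\iota$ is constant and $J(e_\iota,0)=e_\iota J(1,0)$, so $e_\iota\to1$. For the last assertion take $w_g=w$ and $\chi_\iota=0$. ∎

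A *multiplier* is a map $\omega:G\to\mathcal E$, $g\mapsto\omega_g$, whose *frequency* $L(g)=\lambda(\omega_g)$ tends to $0$ in $\widehat G$ as $g\to0$. Put
$$H(\omega)=\{u\in L^2:\ \|T_gu-\omega_gu\|\to0\text{ as }g\to0\}.$$
The nonzero spaces $H(\omega)$ are the *quadratic eigenspaces*. For example, if $T(x,y)=(x+\alpha,y+x)$ on $\mathbb T^2$, then $\exp(2\pi iy)$ lies in a quadratic eigenspace with frequency $L(n)=n\alpha$.

Each $H(\omega)$ is a closed subspace. It is invariant under multiplication by $e\in\mathcal E$, because $\lambda(e)(g)\to1$ as $g\to0$. It is invariant under each $T_h$, because $T_h\omega_g=L(g)(h)\,\omega_g$ and $L(g)(h)\to1$. Also $\mathcal E\subset H(1)$, and complex conjugation maps $H(\omega)$ onto $H(\bar\omega)$. Finally, if $u\in H(\omega)$ and $u'\in H(\omega')$ are bounded, then $uu'\in H(\omega\omega')$.

**Lemma 5.** *Let $H=H(\omega)$ and $H'=H(\omega')$ be nonzero, and let $L,L'$ be the frequencies of $\omega,\omega'$.*

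(i) *The orthogonal projection $f_H$ of a bounded function $f$ onto $H$ is bounded. Hence bounded functions are dense in $H$.*

(ii) *$L(g+h)=L(g)+L(h)$ for small $g,h$.*

(iii) *$H$ and $H'$ are equal or orthogonal.*

(iv) *If $L(g)=L'(g)$ for small $g$, then $H=H'$.*

*Proof.* (i) The map $\tau(z)=z/\max(1,|z|)$ on $\mathbb C$ is $1$-Lipschitz and commutes with rotations. Hence $u\in H$ implies $\tau(u)\in H$. If $|f|\le1$, then $\|f-\tau(f_H)\|\le\|f-f_H\|$. By uniqueness of the nearest point, $\tau(f_H)=f_H$.

(ii) Take a bounded $u\ne0$ in $H$. As $g,h\to0$, both $\omega_{g+h}u$ and $(T_h\omega_g)\omega_hu$ are within $o(1)$ of $T_{g+h}u$. Therefore
$$\int\bar\omega_{g+h}(T_h\omega_g)\omega_h\,|u|^2\to\int|u|^2.$$
By Lemma 4, the eigenvalue $-L(g+h)+L(g)+L(h)$ eventually vanishes.

(iii) Suppose $H\not\perp H'$. Choose bounded $u\in H$ and $u'\in H'$ with $\langle u,u'\rangle\ne0$. Since $T_g$ is unitary, $\int\omega_g\bar\omega'_g\,u\bar u'\to\int u\bar u'$ as $g\to0$. By Lemma 4, $\omega_g\bar\omega'_g$ is a constant for small $g$, and it tends to $1$. Hence $H=H'$.

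(iv) Take bounded nonzero $u\in H$ and $u'\in H'$. By ergodicity we may replace $u'$ by a translate so that $w=u\bar u'\ne0$. Now $w\in H(\omega\bar\omega')$, and $\omega_g\bar\omega'_g$ is a constant for small $g$. So $|\langle T_gw,w\rangle|\ge\|w\|^2/2$ for small $g$, and hence on a syndetic set. By (S2), $\|w\|_*>0$. This means that $\langle eu,u'\rangle\ne0$ for some $e\in\mathcal E$. Since $eu\in H$, part (iii) gives $H=H'$. ∎

**Proof of Theorem 1(a).** Let $f=1_A$ and $F=f_{H(1)}$. The function $F$ is real and bounded. Since $\mathcal E\subset H(1)$, we have $\int F=\mu(A)$ and $\|f-F\|_*=0$. By Lemma 3 and (M1),
$$\Lambda(f,f,f)=\Lambda(f,F,F)=\int fF^2.$$
By Cauchy–Schwarz, $\mu(A)\int fF^2\ge(\int fF)^2=\|F\|^4\ge\mu(A)^4$. This proves (1). ∎

## 5. The inverse theorem

**Proposition 6.** *A function orthogonal to every quadratic eigenspace is uniform.*

*Proof.* The unitary operators $u\mapsto eT_gu$, for $e\in\mathcal E$ and $g\in G$, form a group $\Gamma$. The uniform functions form a closed $\Gamma$-invariant subspace $\mathcal U$. Let $V$ be the orthogonal complement in $\mathcal U^\perp$ of all the spaces $\mathcal U^\perp\cap H(\omega)$. It suffices to show that $V=0$, for then $\mathcal U^\perp$ lies in the closed span of the $H(\omega)$.

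Suppose that $V\ne0$. The space $V$ is $\Gamma$-invariant, and it meets $\mathcal U$ and each $H(\omega)$ only in $0$. Give
$$Y=\{w\in V:0<\|w\|\le1\}$$
the weak topology. Then $Y$ is locally compact and second countable, and $\Gamma$ acts on it by homeomorphisms. The sets
$$K_v=\{w\in Y:|\langle w,v\rangle|\ge1\}\qquad(v\in L^2)$$
are compact, and the interiors of those with $v\in L^\infty$ cover $Y$.

No $w\in Y$ is uniform. So, after rescaling the test function, for each $w\in Y$ there are $v\in L^2$, an invariant mean $m$, a set $S\subset G$ and eigenfunctions $e_g\in\mathcal E$ such that
$$m(S)>0\qquad\text{and}\qquad|\langle e_gT_gw,v\rangle|\ge2\quad(g\in S).\tag{4}$$

*Step 1: there is a nonzero $\Gamma$-invariant Radon measure $\nu$ on $Y$.*

Fix any $w\in Y$, with $v,m,S$ as in (4). For $\Phi\in C_c(Y)$ put
$$\nu(\Phi)=m_g\sum_\lambda\int_{|z|=1}\Phi(z\,e_\lambda T_gw)\,dz,$$
where $dz$ is the Haar probability measure on the circle. For $v'\in L^\infty$ and any $g$, Bessel's inequality shows that at most $\|v'\|_\infty^2$ eigenvalues $\lambda$ have $e_\lambda T_gw\in K_{v'}$. Finitely many such sets $K_{v'}$ cover the support of $\Phi$, so the sum is bounded uniformly in $g$. Thus $\nu$ is a positive functional on $C_c(Y)$, and by the Riesz representation theorem it is a Radon measure.

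The sum and integral together are integration against Haar measure on $\mathcal E$. Multiplication by an eigenfunction preserves this measure, and so does $T_h$, which rotates each circle $\{ze_\lambda\}$. Since $m$ is invariant, $\nu$ is $\Gamma$-invariant. If $\Phi\ge1_{K_v}$, then (4) gives $\nu(\Phi)\ge m(S)>0$. So $\nu\ne0$.

*Step 2: packing balls.*

The norm balls $B(u,\delta)=\{w\in Y:\|w-u\|\le\delta\}$ are weakly closed in $Y$, and hence measurable. There is $u\in Y$ with $\nu(B(u,\delta))>0$ for every $\delta>0$. Otherwise, by norm separability, countably many null balls would cover $Y$.

Now let $v,m,S,e_g$ be as in (4) for this $u$, and put $u_g=e_gT_gu$. For $0<\delta\le1/\|v\|$, the balls $B(u_g,\delta)$ with $g\in S$ all lie in $K_v$. By invariance they all have the same positive measure. Since $\nu(K_v)<\infty$, only boundedly many of them can be pairwise disjoint. Hence $\{u_g:g\in S\}$ is totally bounded in norm.

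*Step 3: $u$ lies in a quadratic eigenspace.*

Let $|\lambda|$ denote the distance from $\lambda$ to $0$ in an invariant metric on $\widehat G$. Define
$$N(g)=\inf_{e\in\mathcal E}\big(\|T_gu-eu\|+|\lambda(e)|\big).$$
Since $\Gamma$ is unitary and $\lambda(T_he)=\lambda(e)$, we have $N(0)=0$, $N(-g)=N(g)$ and $N(g+h)\le N(g)+N(h)$. So $N(g-h)$ is an invariant pseudometric on $G$. For $g,h\in S$, taking $e=T_{-h}(\bar e_ge_h)$ gives
$$N(g-h)\le\|u_g-u_h\|+|\lambda(e_g)-\lambda(e_h)|.$$
By Step 2 and the compactness of $\widehat G$, the set $S$ is totally bounded for this pseudometric.

Thus, for each $\delta>0$, finitely many translates of $\{N<\delta\}$ cover $S$, and so $m(\{N<\delta\})>0$. Only boundedly many translates of this set can be pairwise disjoint, so all of $G$ is totally bounded. Its Hausdorff completion is therefore a compact abelian group. The topology of such a group is generated by its characters, and it follows that $N(g)\to0$ as $g\to0$.

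Enumerate $G\setminus\{0\}$ as $g_1,g_2,\dots$. Put $\omega_0=1$, and let $\omega_{g_n}$ attain the infimum defining $N(g_n)$ to within $1/n$. Since the Bohr topology is Hausdorff, these errors tend to $0$ as $g\to0$. So $\omega$ is a multiplier and $0\ne u\in V\cap H(\omega)$, a contradiction. ∎

## 6. Positivity

From now on $k=3$. The next proposition holds for arbitrary endomorphisms $\varphi_0,\dots,\varphi_3$.

**Proposition 7.** *For $0\le i\le3$, let $\omega^i$ be a multiplier with frequency $L_i$, and let $u_i\in H(\omega^i)$ be bounded. If $\Lambda(u_0,u_1,u_2,u_3)\ne0$, then for small $t,h\in G$,*
$$\sum_iL_i(t+\varphi_ih)=0\qquad\text{and}\qquad\sum_i\varphi_i^*L_i(t+\varphi_ih)=0.\tag{5}$$
*Moreover, $\Lambda(u_0,u_1,u_2,u_3)=\int u_0u_1u_2u_3$.*

*Proof.* By (M2) there is $\xi\in\widehat G$ such that $w_g=\xi(g)\prod_iT_{\varphi_ig}u_i$ satisfies $J(1,0)\ne0$, in the notation of Lemma 4. By the invariance of $\mathbb E$ and $\mu$, for all $t,h\in G$,
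$$J(1,0)=\mathbb E_g\int T_tw_{g+h}=\xi(h)\,\mathbb E_g\,\xi(g)\int\prod_iT_{\varphi_ig}\big(T_{t+\varphi_ih}u_i\big).$$
Let $t,h\to0$. Then $\xi(h)\to1$. Replacing each $T_{t+\varphi_ih}u_i$ by $\omega^i_{t+\varphi_ih}u_i$ changes the integral by $o(1)$, uniformly in $g$. Hence $J(e_{t,h},\chi_{t,h})\to J(1,0)$, where
$$e_{t,h}=\prod_i\omega^i_{t+\varphi_ih},\qquad\chi_{t,h}=\sum_i\varphi_i^*L_i(t+\varphi_ih).$$
Both $\lambda(e_{t,h})$ and $\chi_{t,h}$ tend to $0$. Lemma 4 now gives (5), and shows that the constants $e_{t,h}$ tend to $1$. Consequently, as $h\to0$,
$$\int\prod_iT_{\varphi_ih}u_i=\int e_{0,h}\prod_iu_i+o(1)\longrightarrow\int\prod_iu_i.$$
The last assertion follows from (M1). ∎

**Lemma 8.** *Under the hypotheses of Proposition 7, suppose that $(\varphi_0,\dots,\varphi_3)=(0,r,s,r+s)$ is admissible. Then $L_0(h)+L_3(h)=0$ for small $h$.*

*Proof.* Put $t=-sh$ in (5), and subtract $r$ times the first identity from the second. By Lemma 5(ii), for small $h$,
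$$0=\sum_i(\varphi_i-r)(\varphi_i-s)L_i(h)=rs\,\big(L_0(h)+L_3(h)\big).$$
Since $rsG$ has finite index, only finitely many characters are annihilated by $rs$. As $L_0(h)+L_3(h)$ tends to $0$, it vanishes for small $h$. ∎

**Proof of Theorem 1(b).** Let $Q$ be the closed span of the quadratic eigenspaces. By Lemma 5(iii), it is their orthogonal direct sum, and by separability there are countably many of them. Their bounded elements span a unital, conjugation-closed algebra that is dense in $Q$. Hence $Q=L^2(\mathcal D)$, where $\mathcal D$ is the $\sigma$-algebra they generate.

Let $f=1_A$. Its projection $q=\sum_Hf_H$ onto $Q$ is a conditional expectation, so it is bounded. By Proposition 6, $f-q$ is uniform. Lemma 3 gives the first equality in
$$\Lambda(f,f,f,f)=\Lambda(q,q,q,q)=\sum_{H_0}\sum_{H_1}\sum_{H_2}\sum_{H_3}\Lambda(f_{H_0},f_{H_1},f_{H_2},f_{H_3}).\tag{6}$$
For the second, expand one argument at a time. This is legitimate because $q$ and all the $f_H$ are bounded and $\Lambda$ is separately $L^2$-continuous.

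Consider a nonzero term of (6). By Lemma 8, $L_3=-L_0$ near $0$. The first identity in (5), with $h=0$, then gives $L_2=-L_1$ near $0$. By Lemma 5(iv), $H_3$ is the complex conjugate of $H_0$, and $H_2$ is the complex conjugate of $H_1$. Since $f$ is real, $f_{H_3}=\overline{f_{H_0}}$ and $f_{H_2}=\overline{f_{H_1}}$. By Proposition 7, the term equals
$$\int|f_{H_0}|^2\,|f_{H_1}|^2\ge0.$$

So every term of (6) is nonnegative. Keep only the term in which every $H_i$ is $H(1)$. With $F=f_{H(1)}$, property (M1) and Jensen's inequality give
$$\Lambda(f,f,f,f)\ge\Lambda(F,F,F,F)=\int F^4\ge\Big(\int F\Big)^4=\mu(A)^4.$$
This proves (1). ∎

## 7. Matrix patterns

The proof of Theorem 1(b) used the shape of the admissible quadruple only through the conclusion of Lemma 8.

**Proof of Theorem 2.** Substitute $g=\operatorname{adj}(M_1)\,g'$. This map has finite-index image, so it sends syndetic sets to syndetic sets. It therefore suffices to treat the admissible quadruple $(0,r,\psi,r+\psi)$, where $r=\det M_1$ and $\psi=rM_2M_1^{-1}$ is an integer matrix. We must show that, under the hypotheses of Proposition 7, $D=L_0+L_3$ vanishes near $0$.

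For endomorphisms $\alpha,\beta$, putting $t=-\beta h$ in (5) gives
$$\sum_i(\varphi_i-\alpha)^*L_i\big((\varphi_i-\beta)h\big)=0\quad\text{for small }h.$$
Take $(\alpha,\beta)=(r,\psi)$ and then $(\psi,r)$. By Lemma 5(ii),
$$r\big(L_0(\psi h)+\psi^*L_3(h)\big)=0,\qquad r\big(\psi^*L_0(h)+L_3(\psi h)\big)=0.$$
Add these identities and cancel $r$ as in Lemma 8. This gives $D(\psi h)=-\psi^*D(h)$ for small $h$.

Let $p\in\mathbb Z[x]$ be the characteristic polynomial of $\psi$. By Cayley–Hamilton, iteration of the last identity, and Lemma 5(ii),
$$0=D(p(\psi)h)=p(-\psi)^*D(h)\quad\text{for small }h.$$
The spectral condition says that $p(-\psi)$ is nonsingular, so $p(-\psi)^*$ has finite kernel. Since $D(h)\to0$, we conclude that $D(h)=0$ for small $h$. ∎
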